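\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cat}{{}^\frown}
\newcommand{\N}{\mathcal N}
\newcommand{\TA}{T(\mathcal A^k_d,\theta)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Banach spaces from Ellentuck spaces]{The Classification of Banach Spaces from High and Infinite Dimensional Ellentuck Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arias, Dobrinen, Gir\'on-Garnica and Mijares built Tsirelson type spaces $T_k(d,\theta)$ and $\TA$ on the $k$-dimensional Ellentuck space, and proved that, within each family and for fixed $d$ and $\theta$, different values of $k$ give non-isomorphic spaces. We classify these spaces, together with their analogues $T_\alpha(d,\theta)$ in every countable dimension, with all parameters allowed to vary. Let $d\theta=d^{1/p}>1$, and define $p'$ likewise from $d',\theta'$. Then $T_\alpha(d,\theta)$ embeds into $T_\beta(d',\theta')$ if and only if $\alpha\le\beta$, $p=p'$, and either $\alpha$ is finite or $d=d'$. The two spaces are isomorphic if and only if, in addition, $\alpha=\beta$. In finite dimension, the norms of $T_k(d,\theta)$ and $\TA$ are both equivalent to an explicit norm depending only on $k$ and $p$.
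\end{abstract}

\maketitle

\section{Introduction}

Tsirelson's space \cite{T}, in the form given to it by Figiel and Johnson \cite{FJ}, has a norm which is defined implicitly from a weight $\theta$ and a family of finite sets of integers. Spaces of this type were studied systematically by Argyros and Deliyanni \cite{AD}, and L\'opez-Abad and Manoussakis \cite{LM} classified them according to the subspaces which saturate them. For the family of sets with at most $d$ elements, Bellenot \cite{B} proved that the space is isomorphic to $\ell_p$, where $d\theta=d^{1/p}>1$. Thus the two parameters $d$ and $\theta$ collapse into one.

Dobrinen extended the Ellentuck space to a hierarchy of topological Ramsey spaces, first in each finite dimension $k$ \cite{D1}, and then over each uniform barrier of countable rank \cite{D2}. Arias, Dobrinen, Gir\'on-Garnica and Mijares \cite{ADGM} (see also \cite{G}) carried Tsirelson's construction over to the finite dimensional spaces $\mathcal E_k$ in two ways. They obtained Banach spaces $T_k(d,\theta)$ and $\TA$, both of which are Bellenot's space when $k=1$.

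\begin{thm}[\cite{ADGM}]
Fix $d$ and $\theta$ with $d\theta>1$. The spaces $T_k(d,\theta)$ and $\TA$ are $\ell_p$-saturated. If $j<k$, then $T_j(d,\theta)$ embeds isometrically into $T_k(d,\theta)$ but is not isomorphic to it, and $T(\mathcal A^j_d,\theta)$ is not isomorphic to $\TA$.
\end{thm}

This theorem does not compare different pairs $(d,\theta)$ with the same $p$, nor one family with the other. Its authors ask how different the two families are, whether $T(\mathcal A^j_d,\theta)$ embeds into $\TA$ for $j<k$, and what happens in infinite dimension. These are parts of one problem.

\begin{question}\label{q}
When does one of these spaces embed into another, and when are two of them isomorphic?
\end{question}

We answer Question \ref{q} completely. The infinite dimensional spaces are not defined in \cite{ADGM}. We define them in Sections \ref{s:trees} and \ref{s:space} by applying the formula for the norm of $T_k(d,\theta)$ to an arbitrary \emph{uniform tree} $S$; this class includes the tree of every uniform barrier. The resulting space is $T_S(d,\theta)$.

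Throughout, scalars are real, $0<\theta<1$, and $d$ is an integer with $d\theta>1$. (If $d\theta\le1$, every norm considered here is the norm of $c_0$.) We define $p,q\in(1,\infty)$ and $\lambda>1$ by
\[
\theta=d^{-1/q},\qquad \frac1p+\frac1q=1,\qquad \lambda=\frac{\theta(d-1)}{1-\theta}=\frac{d-1}{d^{1/q}-1}.
\]
Primed letters refer to a second pair $(d',\theta')$.

\begin{thm}\label{main}
Let $S$ and $S'$ be uniform trees of ranks $\alpha$ and $\beta$. The following are equivalent.
\begin{enumerate}
\item $T_S(d,\theta)$ is isomorphic to a subspace of $T_{S'}(d',\theta')$.
\item The basis of $T_S(d,\theta)$ is equivalent to a subfamily of the unconditional basis of $T_{S'}(d',\theta')$.
\item $\alpha\le\beta$, $p=p'$, and either $\alpha$ is finite or $d=d'$.
\end{enumerate}
The two spaces are isomorphic if and only if \textup{(3)} holds and $\alpha=\beta$. Moreover, for every finite $k$ the norms of $\TA$ and $T_k(d,\theta)$ are equivalent.
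\end{thm}

In particular, the isomorphism type of $T_S(d,\theta)$ depends on $S$ only through its rank $\alpha$, and we may call it $T_\alpha(d,\theta)$. Bellenot's collapse of parameters persists in every finite dimension and fails in every infinite one. For instance, $T_k(2,2^{-1/2})$ and $T_k(4,1/2)$ are isomorphic for each finite $k$, whereas neither of $T_\omega(2,2^{-1/2})$ and $T_\omega(4,1/2)$ embeds into the other.

Section \ref{s:space} describes the norm by means of $d$-adic intervals, and Section \ref{s:sat} shows that all the spaces are $\ell_p$-saturated. The embeddings in Theorem \ref{main} come from an explicit formula for the norm in finite dimension (Section \ref{s:bellenot}) and from a comparison of trees (Section \ref{s:embed}). The obstructions to embedding are found in Sections \ref{s:rank} and \ref{s:rigid}. Section \ref{s:further} lists some problems which remain open.

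Several ideas are borrowed. The $\ell_\infty$-estimate with constant $\lambda$, the block $\ell_p$-estimates, and the idea of separating dimensions by playing $\ell_\infty^N$ against $\ell_p^N$ come from \cite{ADGM}. The description by intervals is a geometric form of the analysis of a functional in \cite{AD}. Randomly shifted grids are a standard tool of harmonic analysis \cite{NTV}, and the choice of scale in Lemma \ref{affine} is a coarse differentiation argument in the spirit of \cite{EFW}.

\section{Uniform Trees}\label{s:trees}

Let $\omega=\{0,1,2,\dots\}$. By a \emph{node} we mean a finite non-decreasing sequence in $\omega$, and $s\sqsubseteq t$ means that $s$ is an initial segment of $t$. The \emph{column} $h(s)$ of a node is its last entry, with $h(\emptyset)=0$. We write $s\prec t$ if $h(s)<h(t)$, or if $h(s)=h(t)$ and $s$ precedes $t$ lexicographically (proper initial segments come first).

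\begin{defn}
Let $S\ne\{\emptyset\}$ be a non-empty set of nodes which is closed under initial segments and has no infinite $\sqsubseteq$-chain. Its maximal nodes are called \emph{leaves}, and the others \emph{inner}. The rank is $\rho(s)=0$ for leaves and $\rho(s)=\sup_n(\rho(s\cat n)+1)$ for inner nodes, and $\rho(S)=\rho(\emptyset)$. We call $S$ a \emph{uniform tree} if, for every inner $s$, we have $s\cat n\in S$ for all $n\ge h(s)$, and $\rho(s\cat n)$ is non-decreasing in $n$.
\end{defn}

\begin{exa}
The nodes of length at most $k$ form a uniform tree $S_k$ of rank $k$; this is the tree used in \cite{ADGM}. More generally, the map
\[
\{a_1<\dots<a_l\}\mapsto(a_1,a_2-1,\dots,a_l-l+1)
\]
turns the initial segments of the members of an $\alpha$-uniform barrier on $\omega$ (see \cite{AT,D2}) into a uniform tree of rank $\alpha$. So every countable rank $\alpha\ge1$ occurs.
\end{exa}

Fix a uniform tree $S$, and let $L$ be its set of leaves. By K\"onig's lemma each column of $S$ is finite, so $\prec$ orders $L$ in type $\omega$. If $\gamma<\rho(s)$, then all but finitely many children of $s$ have rank at least $\gamma$. For $t$ inner and $c\ge h(t)$, let $t\cat c^*$ be the leaf obtained by appending copies of $c$ to $t$. It is the last leaf of column $c$ which extends $t$.

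If two leaves $v\ne w$ first differ in coordinate $j$, put $\sigma(v,w)=\max(v_j,w_j)$. For $z\in L$ let
\[
X_z=\{w\in L:\ \text{every $s\sqsubseteq w$ with $h(s)\le h(z)$ satisfies $s\sqsubseteq z$}\}.
\]
The first element of $X_z$ is $z$, and $X_z=L$ when $z$ is the first leaf $0^*$. A set $A\subset L$ is \emph{free over} a leaf $u$ if $A\subset X_z$ for some $z\succ u$. This property passes to subsets of $A$ and to leaves earlier than $u$, and $\{w\}$ is free over every $u\prec w$. From the definition,
\begin{equation}\label{split}
A\text{ is free over }u\ \Longrightarrow\ \sigma(v,w)>h(u)\text{ for all distinct }v,w\in A.
\end{equation}

For $t\in S$ let $\N(t,c)$ consist of $t$ and all extensions in $S$ of the nodes $t\cat n$ with $n>c$. For $t$ inner and $c\ge h(t)$ let
\[
Y(t,c)=\{w\in L:\ \text{every $s\sqsubseteq w$ with $h(s)\le c$ satisfies $s\sqsubseteq t$}\}.
\]
The following facts are immediate, and will be used without further comment.
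\begin{itemize}
\item $Y(t,c)$ lies in columns beyond $c$ and is contained in $X_{t\cat c^*}$. Hence it is free over every leaf in a column before $c$.
\item If $z\in\N(t,c)$ is a leaf, then $X_z\subset Y(t,c)$.
\item If $t'\in\N(t,c)$, then $\N(t',c)\subset\N(t,c)$. If moreover $t'$ is inner and $c'\ge\max(c,h(t'))$, then $Y(t',c')\subset Y(t,c)$.
\end{itemize}

\section{The Banach Space $T_S(d,\theta)$}\label{s:space}

\subsection{Construction}
An \emph{approximation} is a finite non-empty $\prec$-initial segment of some $X_z$. For $E\subset L$, the restriction of a vector $x$ to $E$ is denoted by $Ex$. For sets and vectors, $<$ means successive with respect to $\prec$.

\begin{defn}
$T_S(d,\theta)$ is the completion of $c_{00}(L)$ under the norm satisfying
\begin{equation}\label{norm}
\|x\|=\max\Big\{\|x\|_\infty,\ \theta\sup\sum_{i=1}^m\|E_ix\|\Big\},
\end{equation}
where the supremum is over all $m\le d$ and all approximations $E_1<\dots<E_m$.
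\end{defn}

As usual, this norm is the limit of the iterates which start from $\|\cdot\|_\infty$, and the unit vectors $(e_w)_{w\in L}$ form a normalized $1$-unconditional basis. In \cite{ADGM}, the space $T_k(d,\theta)$ is defined by \eqref{norm} with the $E_i$ in $\mathcal{AR}^k$, the set of finite initial segments of members of $\mathcal E_k$. It is shown in \cite[\S2.2]{ADGM} that each $X_z$, called $X_z^{\max}$ there, belongs to $\mathcal E_k$, and that each $E\in\mathcal{AR}^k$ is contained in $X_{\min E}$. Hence $T_{S_k}(d,\theta)=T_k(d,\theta)$, with the same norm.

We say that $y$ is \emph{free over} $x$ if $\supp y$ is free over the last leaf of $\supp x$. If $m\le d$ and $x_i$ is free over $x_{i-1}$ for $2\le i\le m$, then
\begin{equation}\label{lower}
\|x_1+\dots+x_m\|\ge\theta\big(\|x_1\|+\dots+\|x_m\|\big).
\end{equation}
Indeed, suppose $\supp x_i\subset X_{z_i}$, where $z_1=0^*$ and $z_i$ follows $\supp x_{i-1}$, and let $E_i$ be the initial segment of $X_{z_i}$ ending at the last leaf of $\supp x_i$.

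Note also that if $x\in c_{00}(L)$ and $\|x\|>\|x\|_\infty$, then $\|x\|=\theta\sum_{i=1}^m\|E_ix\|$ with $m\ge2$ and every $E_ix\neq0$. This permits induction on the size of the support.

\subsection{Placements}
A \emph{$d$-adic interval} is one of the form $[jd^n,(j+1)d^n)$ with $j,n\in\mathbb Z$. It has $d$ children and one parent. Two such intervals are nested or disjoint.

\begin{defn}
A \emph{placement} of a finite set $A\subset L$ is a family $(Q_w)_{w\in A}$ of disjoint $d$-adic intervals, increasing with $w$, which satisfies the following condition.
\begin{itemize}
\item[(F)] If $Q$ is a $d$-adic interval and $Q_u$ lies to the left of $Q$, then the set $A_Q=\{w\in A:Q_w\subset Q\}$ is free over $u$.
\end{itemize}
\end{defn}

A subfamily of a placement is a placement. A placement in $[0,1)$ remains one when it is moved affinely into any $d$-adic interval. We shall often use the following remark: if a $d$-adic interval $Q$ meets two of the $Q_w$, then it contains every $Q_w$ which it meets.

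\begin{lem}\label{place}
Let $0\ne x\in c_{00}(L)$.
\begin{enumerate}
\item[(a)] For every placement and every $d$-adic interval $Q$,
\[
\sum_{w\in A_Q}|Q_w|^{1/q}|x_w|\le|Q|^{1/q}\|x\|.
\]
\item[(b)] Equality holds for $Q=[0,1)$ and some placement in $[0,1)$ of a subset of $\supp x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $A\subset\supp x$. The inequality is clear if $A_Q$ is empty or $Q$ is some $Q_w$. Otherwise let $Q^1<\dots<Q^m$ be the children of $Q$ which contain some $Q_w$, and put $x_i=A_{Q^i}x$. By induction on the number of generations between $Q$ and the shortest $Q_w$ in it, the sum is at most $\sum_i|Q^i|^{1/q}\|x_i\|=|Q|^{1/q}\theta\sum_i\|x_i\|$. By (F), the estimate \eqref{lower} applies to the $x_i$.

(b) If $\|x\|=\|x\|_\infty$, place a single leaf at $[0,1)$. Otherwise write $\|x\|=\theta\sum_i\|E_ix\|$ as above, and move the placement given by induction for $E_ix$ into the $i$-th child of $[0,1)$. Condition (F) is inherited when $Q$ and $Q_u$ lie in the same child. When they lie in different children, it holds because $E_i$ is free over all leaves of the earlier sets.
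\end{proof}

By H\"older's inequality, $\|x\|\le\|x\|_p$. In particular the basis is weakly null. We shall also use the norm
\[
\|x\|_\circ=\sup|J|^{-1/q}\sum_{w\in A}|Q_w|^{1/q}|x_w|,
\]
where the supremum is over all placements and all bounded intervals $J\supset\bigcup_wQ_w$. Note that $\|e_w\|_\circ=1$.

\begin{lem}\label{circ}
We have $\|x\|\le\|x\|_\circ\le(2/\theta)\|x\|$. If $x_1<\dots<x_N$, then $\|\sum_ix_i\|_\circ^p\le\sum_i\|x_i\|_\circ^p$.
\end{lem}

\begin{proof}
An interval $J$ is covered by two $d$-adic intervals with length in $[|J|,d|J|)$, so the first assertion follows from Lemma \ref{place}. For the second, let $J_i$ be the convex hull of the $Q_w$ with $w\in\supp x_i$. These are disjoint subintervals of $J$. The sum is at most $\sum_i|J_i|^{1/q}\|x_i\|_\circ$, and H\"older's inequality applies.
\end{proof}

Call $A\subset L$ a \emph{transversal} if it meets each column at most once.

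\begin{lem}\label{trans}
Let $\kappa=2+(d-1)/(1-\theta)$. Then $\|x\|\le\kappa\sup\|Ax\|$, where $A$ ranges over the transversals.
\end{lem}

\begin{proof}
Take the placement in Lemma \ref{place}(b). Its first leaves in each column form a transversal, and so do its last leaves. It remains to estimate the contribution of the other leaves, which we call middle leaves.

Let $w_1\prec\dots\prec w_r$ be the placed leaves of one column, with $r\ge3$. By (F) and \eqref{split}, a $d$-adic interval which contains two of the $Q_{w_i}$ contains $Q_{w_1}$. For $1<i<r$ let $P_i$ be the largest $d$-adic interval containing $Q_{w_i}$ but not $Q_{w_1}$. Then $P_i$ lies between $Q_{w_{i-1}}$ and $Q_{w_{i+1}}$, and its parent contains $Q_{w_1}$. Hence at most $d-1$ of the $P_i$ have any given length, and the parent of $P=P_{r-1}$ contains all of them. If $w$ is a middle leaf of this column with $|x_w|$ largest, then
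\[
\sum_{1<i<r}|Q_{w_i}|^{1/q}|x_{w_i}|\le\frac{d-1}{1-\theta}\,|P|^{1/q}|x_w|.
\]
Assign the new interval $P$ to $w$, and do this in each column having middle leaves.

It suffices to check that the new family satisfies (F). Suppose that $Q$ contains at least two new intervals, and that the new interval of $u$ lies to its left. Then $Q$ contains the parents of those new intervals, and so the old intervals of the corresponding leaves. The last middle leaf $u'\succeq u$ in the column of $u$ has its old interval to the left of $Q$. So these leaves form a set which is free over $u'$, and hence over $u$.
\end{proof}

\section{$T_S(d,\theta)$ is $\ell_p$-saturated}\label{s:sat}

\begin{thm}\label{sat}
Every normalized block sequence in $T_S(d,\theta)$ has a subsequence equivalent to the basis of $\ell_p$. Hence $T_S(d,\theta)$ is $\ell_p$-saturated and reflexive.
\end{thm}

We first extend two estimates from \cite[\S\S4--5]{ADGM} to uniform trees.

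\begin{lem}\label{infty}
If $x$ is supported in columns $\ge c$, then
\[
\|x\|\le\lambda\sup\{\|X_zx\|:z\in L,\ h(z)\ge c\}.
\]
In particular, if $t_1,\dots,t_N$ are pairwise $\sqsubseteq$-incomparable nodes in columns $\le c$, and $x_i$ is supported on extensions of $t_i$ in columns $\ge c$, then $\|\sum_ix_i\|\le\lambda\max_i\|x_i\|$.
\end{lem}

\begin{proof}
We may assume that $x$ has finite support, and use induction on its size. Let $M$ be the supremum. Clearly $\|x\|_\infty\le M$. If $\|x\|=\theta\sum_i\|E_ix\|$ with at least two terms, all non-zero, then $\|E_1x\|\le\lambda M$ by induction. For $i\ge2$, the set $E_i$ lies in some $X_z$ with $h(z)\ge c$. So $\|x\|\le\theta(\lambda+d-1)M=\lambda M$.

For the last assertion, if $h(z)\ge c$ and $X_z$ meets $\supp x_i$, then $t_i\sqsubseteq z$. This happens for at most one $i$.
\end{proof}

\begin{lem}\label{ellp}
Let $t$ be inner and $h(t)\le c_1<\dots<c_{N+1}$. For $i\le N$, let $x_i\ne0$ be supported in $Y(t,c_i)$ and in columns before $c_{i+1}$.
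\begin{enumerate}
\item[(a)] $\|\sum_ix_i\|\ge(2d)^{-1/q}(\sum_i\|x_i\|^p)^{1/p}$.
\item[(b)] Let $\Lambda<\lambda$. For some $N$ depending only on $\Lambda,d,\theta$, we have $\|\sum_ix_i\|\ge\Lambda\min_i\|x_i\|$. This holds for any $N$ vectors each of which is free over its predecessor.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Assume $\sum_i\|x_i\|^p=1$. Any interval $I$ contains a $d$-adic interval of length at least $|I|/2d$. So there are $d$-adic intervals $R_1<\dots<R_N$ in $[0,1)$ with $|R_i|\ge\|x_i\|^p/2d$. Move into $R_i$ the placement for $x_i$ given by Lemma \ref{place}(b). The union is a placement: if $Q_u\subset R_i$ lies to the left of $Q$, then either $Q\subset R_i$ or $A_Q\subset Y(t,c_{i+1})$. By Lemma \ref{place}(a), $\|\sum_ix_i\|\ge\sum_i|R_i|^{1/q}\|x_i\|\ge(2d)^{-1/q}$.

(b) Put $\Lambda_0=1$ and $\Lambda_{r+1}=\theta(\Lambda_r+d-1)$, so that $\Lambda_r\to\lambda$. By \eqref{lower} and induction on $r$, the sum of the first $1+r(d-1)$ vectors has norm at least $\Lambda_r\min_i\|x_i\|$.
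\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
Let $(x_n)$ be a normalized block sequence. Lemma \ref{circ} gives an upper $\ell_p$-estimate. Let $\Pi_t$ be the projection onto the leaves extending $t$, and choose a $\sqsubseteq$-maximal $t$ with $\limsup_n\|\Pi_tx_n\|>0$. This node is inner, and $\Pi_{t'}x_n\to0$ for each of its children $t'$. So there are $\delta>0$, a subsequence $(x_{n_i})$ and integers $h(t)\le c_1<c_2<\cdots$ such that $x_{n_i}$ is supported in columns before $c_{i+1}$ and its restriction to $\N(t,c_i)$ has norm at least $\delta$. Lemma \ref{ellp}(a) and unconditionality give a lower $\ell_p$-estimate for this subsequence.

Saturation follows by the usual perturbation argument. A space with an unconditional basis which contains neither $c_0$ nor $\ell_1$ is reflexive, by James's theorem \cite[\S1.c]{LT}.
\end{proof}

\section{Bellenot's theorem holds in every finite dimension}\label{s:bellenot}

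In this section $S=S_k$. The norm of $\TA$ is defined by \eqref{norm} with the $E_i$ in $\mathcal{AR}^k$, under the extra requirement that some $\{v_1\prec\dots\prec v_m\}\in\mathcal{AR}^k$ satisfy
\[
v_1\preceq\min E_1,\qquad \max E_{i-1}\prec v_i\preceq\min E_i\quad(2\le i\le m).
\]
It is $1$-unconditional and is dominated by the norm of $T_k(d,\theta)$. The only further fact we need is from \cite[\S9]{ADGM}: for any integers $0\le q_1<q_2<\cdots$, there is $\{v_1\prec v_2\prec\cdots\}\in\mathcal E_k$ with $h(v_i)=q_i$ for all $i$.

\begin{defn}
A \emph{clock} is a non-decreasing sequence $\tau=(\tau_n)_{n\in\omega}$ in $[0,1]$. It assigns to each leaf $w$ the interval $J_w=[\tau_{h(w)},\tau_{h(w)+1})$. A finite transversal $A$ is \emph{sparse} for $\tau$ if
\[
2\tau_{h(v)}\le\tau_{\sigma(v,w)}+\tau_{h(w)}\qquad\text{for all }v\prec w\text{ in }A.
\]
Let $\|x\|_{k,p}$ be the supremum of
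\begin{equation}\label{sum}
\sum_{w\in A}|J_w|^{1/q}|x_w|
\end{equation}
over all clocks and all sets $A$ which are sparse for them.
\end{defn}

This norm is not recursive and does not involve $d$. When $k=1$ every finite set is sparse, and $\|x\|_{1,p}=\|x\|_p$.

\begin{thm}\label{bellenot}
There is a constant $C=C(d,\theta)$ such that, for all $k\ge1$ and $x\in c_{00}(L)$,
\[
C^{-k}\|x\|_{k,p}\le\|x\|_{\TA}\le\|x\|_{T_k(d,\theta)}\le C^k\|x\|_{k,p}.
\]
\end{thm}

For the proof we put sparseness between a weaker and a stronger condition. We consider only finite transversals $A$ with $J_w\ne\emptyset$ for all $w\in A$. Put $\tau_{-2}=\tau_{-1}=\tau_0$, and for $1\le j\le k$ let
\[
H_j(w)=[\tau_{w_j-2},\tau_{h(w)+1}],\qquad a_j(w)=|H_j(w)|.
\]
Note that $J_w\subset H_j(w)$.
\begin{itemize}
\item $A$ is \emph{thin} if, for every node $s$ and every interval $I=[a,b]$, there are at most $d+1$ integers $n$ such that $\tau_n<a-|I|$ and $s\cat n\sqsubseteq w$ for some $w\in A$ with $J_w\subset I$.
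\item $A$ is \emph{separated} if $\dist(J_v,J_w)>d^2\min(a_j(v),a_j(w))$ whenever $v,w\in A$ first differ in coordinate $j$.
\end{itemize}
Let $\|x\|_{\rm thin}$ and $\|x\|_{\rm sep}$ be the corresponding suprema of \eqref{sum}.

A separated set is sparse. Indeed, if $v\prec w$ first differ in coordinate $j$, then
\[
\tau_{h(v)}-\tau_{\sigma(v,w)}\le\min(a_j(v),a_j(w))\le\dist(J_v,J_w)\le\tau_{h(w)}-\tau_{h(v)}.
\]
A sparse set is thin. Indeed, two different integers $n$ in the definition would give leaves $v\prec w$ with $\tau_{h(v)}-\tau_{\sigma(v,w)}>|I|\ge\tau_{h(w)}-\tau_{h(v)}$. Thus
\begin{equation}\label{sandwich}
\|x\|_{\rm sep}\le\|x\|_{k,p}\le\|x\|_{\rm thin}.
\end{equation}

\begin{lem}\label{L1}
$\|x\|_{T_k(d,\theta)}\le\kappa\|x\|_{\rm thin}$.
\end{lem}

\begin{proof}
By Lemmas \ref{trans} and \ref{place}, it suffices to consider a placement in $[0,1)$ of a transversal $A$. Let $\tau_n$ be the left endpoint of the first $Q_u$ with $h(u)\ge n$, and let $\tau_n=1$ if there is none. Then $Q_w\subset J_w$, and we only have to show that $A$ is thin.

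Fix $s$ and $I=[a,b]$ with $a<b$. At most $d+1$ of the $d$-adic intervals with length in $(|I|/d,|I|]$ meet $I$. If there were more than $d+1$ integers as in the definition, then two of them, $n<n'$, would come from leaves $v,w$ such that $Q_v$ and $Q_w$ meet the same one of these intervals, say $Q$. Then $v,w\in A_Q$. Since $\tau_{n'}<a-|I|\le\min Q$, some $Q_u$ with $h(u)\ge n'$ lies to the left of $Q$. But $\sigma(v,w)=n'$, contrary to (F) and \eqref{split}.
\end{proof}

\begin{lem}\label{L2}
A thin set is a union of at most $(K+1)^k$ separated sets, where $K=(32d^2+18)(2d+7)$.
\end{lem}

\begin{proof}
Fix $j\le k$ and a node $s$ of length $j-1$. Divide the members of $A$ which extend $s$ into \emph{clusters}: the cluster $(n,i)$ consists of those $w$ with $w_j=n$ and $2^i\le a_j(w)<2^{i+1}$. Call two distinct clusters adjacent if they contain leaves $v$ and $w$, respectively, with $\dist(J_v,J_w)\le d^2\min(a_j(v),a_j(w))$.

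We claim that the cluster $(n,i)$ is adjacent to at most $K$ clusters $(n',i')$ with $i'\ge i$. Put $\delta=2^i$. The intervals $J_v$ of the cluster $(n,i)$ lie in $[\tau_{n-2},\tau_{n-2}+2\delta]$. So there is an interval of length $(4d^2+2)\delta$ such that each cluster to be counted contains a leaf $w$ for which $J_w$ meets this interval and $a_j(w)\ge\delta$. The $J_w$ are disjoint, so at most $32d^2+18$ of them have length at least $\delta/8$. Each of the others lies in one of at most $32d^2+18$ intervals of the form $I=[m\delta/8,(m+2)\delta/8]$, $m\in\mathbb Z$.

Fix such an $I$. If $J_w\subset I$ and $a_j(w)\ge\delta$, then $\tau_{w_j-2}\le\max I-\delta<\min I-|I|$. By thinness, at most $d+1$ values of $w_j$ also have $\tau_{w_j}<\min I-|I|$, and at most two further values are possible. For each value of $w_j$, the numbers $a_j(w)\ge\delta$ lie in an interval of length $\delta/4$, so at most two values of $i'$ occur. Thus $I$ accounts for at most $2(d+3)$ clusters, and the claim follows.

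Colour the clusters greedily, in order of decreasing $i$, with $K+1$ colours, so that adjacent clusters receive different colours. Do this for every $j$ and $s$. Each leaf then has one colour for each $j\le k$, and the leaves with a given $k$-tuple of colours form a separated set.
\end{proof}

\begin{lem}\label{L3}
$\|x\|_{\rm sep}\le3\theta^{-4}(2d)^{1/q}d^{2k}\|x\|_{\TA}$.
\end{lem}

\begin{proof}
Let $A\subset\supp x$ be separated for $\tau$. At the cost of a factor $3$, we may assume that the columns of its members are congruent modulo $3$. Replace $\tau$ by $d^{-4}\tau+\xi$, where $\xi$ is uniformly distributed in $[0,1/d)$. The set $A$ remains separated, and \eqref{sum} is multiplied by $\theta^4$. Now $a_j(w)\le d^{-4}$, so there is an integer $n=n(w,j)\ge1$, independent of $\xi$, with
\[
d^{-n-3}\le a_j(w)<d^{-n-2}.
\]
Call $w$ \emph{good} if, for each $j$, the interval $H_j(w)$ contains no multiple of $d^{-n(w,j)}$.

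The base $d$ digits of $\tau_{h(w)}$ in the places $i\ge2$ are independent and uniform. With probability at least $d^{-2k}$, the digit in place $i$ equals $i\bmod2$ for all $i$ of the form $n(w,j)+1$ or $n(w,j)+2$. In that event, for each $n=n(w,j)$, the fractional part of $d^n\tau_{h(w)}$ lies in $[d^{-2},1-d^{-2})$, so $w$ is good. We can therefore fix $\xi$ so that the good leaves carry at least a proportion $d^{-2k}$ of \eqref{sum}. Discard the other leaves, and choose $d$-adic intervals $Q_w\subset J_w$ with $|Q_w|\ge|J_w|/2d$.

Suppose that $Q_u$ lies to the left of a $d$-adic interval $Q$. We claim that
\begin{equation}\label{buffer}
\sigma(v,w)>h(u)+2\qquad\text{for all distinct }v,w\in A_Q.
\end{equation}
If not, let $v,w$ first differ in coordinate $j$. Then $\tau_{v_j-2}\le\tau_{h(u)}\le\min Q\le\tau_{h(v)+1}$, so $\min Q\in H_j(v)$. Since $v$ is good, $|Q|\le d^{-n(v,j)-1}\le d^2a_j(v)$. The same holds for $w$. As $\dist(J_v,J_w)\le|Q|$, this contradicts separation.

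Suppose $A_Q\neq\emptyset$. By \eqref{buffer}, the initial segments of its members in columns $\le h(u)+2$ form a chain. The top $s$ of this chain is inner, since $A_Q$ lies in columns $\ge h(u)+3$. Hence $A_Q\subset X_z$ for $z=s\cat(h(u)+2)^*$.

Now let $Q^1<\dots<Q^m$ be the children of a $d$-adic interval which contain some $Q_w$, and let $u_i$ be the last leaf of $A_{Q^{i-1}}$. We have found $z_i$ in column $h(u_i)+2$ with $A_{Q^i}\subset X_{z_i}$, for $i\ge2$. Put $z_1=0^*$, and let $E_i$ be the initial segment of $X_{z_i}$ ending at $\max A_{Q^i}$. Choose $\{v_1\prec\dots\prec v_m\}\in\mathcal{AR}^k$ with $h(v_1)=0$ and $h(v_i)=h(u_i)+1$ for $i\ge2$. This set shows that $(E_i)$ is admissible for $\TA$. So the induction proving Lemma \ref{place}(a) works for this norm, and gives $\sum_w|Q_w|^{1/q}|x_w|\le\|x\|_{\TA}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bellenot}]
Lemma \ref{L2} gives $\|x\|_{\rm thin}\le(K+1)^k\|x\|_{\rm sep}$. Combine this with \eqref{sandwich} and Lemmas \ref{L1} and \ref{L3}.
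\end{proof}

\section{$T_S(d,\theta)$ embeds into $T_{S'}(d,\theta)$ when $\rho(S)\le\rho(S')$}\label{s:embed}

From now on, $S'$ is a second uniform tree, with set of leaves $L'$.

\begin{thm}\label{embed}
If $\rho(S)\le\rho(S')$, there is an injection $\iota:L\to L'$ such that
\[
\frac1{2\kappa}\|x\|_{T_S(d,\theta)}\le\Big\|\sum_wx_we_{\iota w}\Big\|_{T_{S'}(d,\theta)}\le2\kappa\|x\|_{T_S(d,\theta)}.
\]
\end{thm}

It is not enough to take a spread-out copy of $S$ in $S'$, because freeness distinguishes consecutive columns from distant ones. The next lemma says exactly how. Let $\partial_cA$ denote the set of initial segments of members of $A$ which lie in columns $\le c$.

\begin{lem}\label{criterion}
Let $h(u)=n$, and let $A\ne\emptyset$ lie in columns $\ge n+2$. Then $A$ is free over $u$ if and only if either $\partial_{n+1}A$ is a chain, or $\partial_nA$ is a chain whose top $s$ satisfies $u\prec s\cat n^*$.
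\end{lem}

\begin{proof}
Suppose $A\subset X_z$ with $z\succ u$. If $h(z)>n$, the first alternative holds. If $h(z)=n$, then $\partial_nA$ is a chain with top $s\sqsubseteq z$, and $z\preceq s\cat n^*$. Conversely, take $z=s\cat(n+1)^*$ or $z=s\cat n^*$, where $s$ is the top of the chain in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Fix $\varepsilon\in\{0,1\}$, and let $L_\varepsilon$ be the set of leaves in columns $n\equiv\varepsilon\pmod2$. We first map the inner nodes of $S$ into $S'$, so that $\iota\emptyset=\emptyset$, children go to children, and $\rho(\iota s)\ge\rho(s)$. We work in stages $n=\varepsilon,\varepsilon+2,\dots$.

At stage $n$, take in $\prec$-increasing order the inner nodes in columns $\le n$ which have not been mapped. Send each to a child of the image of its parent, of large enough rank, in a column beyond all those used so far. Next choose $\pi(n)\equiv\varepsilon\pmod 2$ beyond all columns used so far, and so large that
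\[
\rho\big(\iota s\cat(\pi(n)+1)\big)\ge\rho\big(s\cat(n+1)\big)
\]
for each of the finitely many inner $s$ with $h(s)\le n$. For these $s$, send $s\cat(n+1)$, if it is inner, to $\iota s\cat(\pi(n)+1)$. Declare the columns $\pi(n)$ and $\pi(n)+1$ used. The resulting map is an embedding of trees which preserves the order of siblings.

A leaf $u\in L_\varepsilon$ in column $n$ is uniquely of the form $r\cat n^*$ with all entries of $r$ less than $n$. Put $\iota u=\iota r\cat\pi(n)^*$. This defines an injection of $L_\varepsilon$ into $L'$, under which transversals correspond to transversals, in the same order.

Let $\{u\}\cup A\subset L_\varepsilon$ be a transversal, with $u=r\cat n^*$ as its first element. We claim that $A$ is free over $u$ if and only if $\iota A$ is free over $\iota u$. We check the conditions of Lemma \ref{criterion}.

First, $\partial_{\pi(n)}\iota A$ is the image of $\partial_nA$. Second, $\partial_{\pi(n)+1}\iota A$ is the image of the set of those nodes of $\partial_{n+1}A$ in which the entry $n+1$ occurs at most once. This set is a chain if and only if $\partial_{n+1}A$ is one, because two incomparable nodes of $\partial_{n+1}A$, cut off at their first difference, belong to it. Third, let $s$ be inner with $h(s)\le n$. Then $r\cat n^*\prec s\cat n^*$ if and only if $r$ properly extends $s$, or $r$ and $s$ are incomparable and $r$ has the smaller entry where they first differ. The same test, applied to $\iota r$ and $\iota s$, decides whether $\iota r\cat\pi(n)^*\prec\iota s\cat\pi(n)^*$, and $\iota$ preserves its outcome. This proves the claim.

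So a transversal in $L_\varepsilon$ and its image have the same placements. By Lemma \ref{place}, $\iota$ preserves the norm of vectors supported on such a transversal. By Lemma \ref{trans}, it changes the norm of a vector supported in $L_\varepsilon$ by a factor of at most $\kappa$. Finally, the images of $L_0$ and $L_1$ lie in columns of different parity. The two maps together therefore give an injection, and unconditionality gives the stated inequalities.
\end{proof}

\section{An embedding cannot lower the rank or raise $\lambda$}\label{s:rank}

The result of this section needs only that the operator be bounded below on the basis.

\begin{thm}\label{rank}
Let $U:T_S(d,\theta)\to T_{S'}(d',\theta')$ be a bounded operator with $\|Ue_w\|\ge1$ for all $w\in L$. Then $\rho(S)\le\rho(S')$, and
\[
\|U\|\ge\frac1{2\lambda'}\Big(\frac{\lambda'}{\lambda}\Big)^j\qquad\text{for every integer }0\le j<\rho(S).
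\]
\end{thm}

Put $y_w=Ue_w$ and $b=1/(2\lambda')$. If $A\subset L$ is finite and the finite sets $G_w\subset L'$, $w\in A$, are pairwise disjoint, then
\begin{equation}\label{diag}
\Big\|\sum_{w\in A}G_wy_w\Big\|\le\|U\|\,\Big\|\sum_{w\in A}e_w\Big\|.
\end{equation}
This is the familiar diagonal argument \cite[\S1.c]{LT}: the vector on the left is the average of $(\sum_v\epsilon_vG_v)U(\sum_w\epsilon_we_w)$ over all choices of signs.

\begin{lem}\label{hat}
There is a map $s\mapsto\hat s$ from $S$ to $S'$, sending leaves to leaves and inner nodes to inner nodes, with the following properties for all inner $s$ and all $c\ge h(\hat s)$.
\begin{enumerate}
\item[(a)] $\widehat{s\cat n}\in\N(\hat s,c)$ for infinitely many $n$.
\item[(b)] There are a leaf $w\in\N(s,c)$ and a finite set $G\subset Y(\hat s,c)$ with $\|Gy_w\|>b$.
\end{enumerate}
\end{lem}

\begin{proof}
The family $(y_w)$ is weakly null. So for each $c$, and all but finitely many $w$, the part of $y_w$ in columns $\ge c$ has norm greater than $1/2$. By Lemma \ref{infty}, we can choose leaves $\hat w\in L'$ such that $\|X_{\hat w}y_w\|>b$ for all $w$, and $h(\hat w)\to\infty$ as $w$ runs through $L$.

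For inner $s$ we use recursion on the rank. Let $\hat s$ be a $\sqsubseteq$-maximal node which is an initial segment of $\widehat{s\cat n}$ for infinitely many $n$. Maximality gives (a), in fact for every $c\ge0$. By induction on the rank, it follows that for every $c$ there are infinitely many leaves $w\in\N(s,c)$ with $\hat w\in\N(\hat s,c)$. Since $h(\hat w)\to\infty$, the node $\hat s$ is inner. For such a leaf $w$ and $c\ge h(\hat s)$ we have $X_{\hat w}\subset Y(\hat s,c)$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $s$ be inner. We first show that $\widehat{s\cat n}=\hat s$ for only finitely many $n$. Suppose that this holds for $n_1<\dots<n_N$. The nodes $s\cat n_i$ are then inner. Apply Lemma \ref{hat}(b) to them in turn, with $c_1\ge\max(n_N,h(\hat s))$ and with each later $c_i$ beyond the columns of the sets already chosen. We obtain leaves $w_i\in\N(s\cat n_i,c_i)$ and finite sets $G_i\subset Y(\hat s,c_i)$. By Lemma \ref{ellp}(a), \eqref{diag} and Lemma \ref{infty},
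\[
(2d')^{-1/q'}bN^{1/p'}\le\Big\|\sum_iG_iy_{w_i}\Big\|\le\|U\|\lambda.
\]
This bounds $N$.

Consequently $\widehat{s\cat n}$ properly extends $\hat s$ for infinitely many $n$. Since $\rho(s\cat n)$ is non-decreasing, induction on the rank gives $\rho(\hat s)\ge\rho(s)$ for all $s$. In particular $\rho(S')\ge\rho(S)$.

Now fix $0<\Lambda<\lambda'$, and let $N$ be given by Lemma \ref{ellp}(b) for $T_{S'}(d',\theta')$. We prove the following by induction on $j$. If $\rho(s)>j$ and $c\ge h(\hat s)$, then there are a finite set of leaves $A\subset\N(s,c)$ and disjoint finite sets $G_w\subset Y(\hat s,c)$, $w\in A$, such that
\[
\Big\|\sum_{w\in A}e_w\Big\|\le\lambda^j\qquad\text{and}\qquad\Big\|\sum_{w\in A}G_wy_w\Big\|\ge b\Lambda^j.
\]
For $j=0$ this is Lemma \ref{hat}(b). Suppose $\rho(s)>j+1$. By Lemma \ref{hat}(a), there are distinct children $s_1,\dots,s_N$ of $s$, in columns beyond $c$, with $\rho(s_i)>j$ and $\hat s_i\in\N(\hat s,c)$. Apply the induction hypothesis to them in turn. For $s_i$, use an integer $c_i$ which exceeds $h(\hat s_i)$, the columns of $s_1,\dots,s_N$, and the columns of all sets $G_w$ already chosen. Let $A_i$ be the resulting sets of leaves, and let $A$ be their union.

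All the $G_w$ are disjoint and lie in $Y(\hat s,c)$. Lemma \ref{infty} gives the first inequality for $j+1$. Each of the vectors $\sum_{w\in A_i}G_wy_w$ is free over its predecessor, so Lemma \ref{ellp}(b) gives the second.

Taking $s=\emptyset$ and using \eqref{diag}, we get $b\Lambda^j\le\|U\|\lambda^j$. Let $\Lambda\to\lambda'$.
\end{proof}

For fixed $p$, the number $\lambda$ is strictly increasing in $d$: it equals $(u^q-1)/(u-1)$ with $u=d^{1/q}$, and $u\mapsto u^q$ is strictly convex. So the exponential growth in Theorem \ref{bellenot} cannot be avoided.

\begin{cor}\label{BM}
Suppose $p=p'$ and $d<d'$. There is a constant $C$ such that, for every $k$, the Banach--Mazur distance between $T_k(d,\theta)$ and $T_k(d',\theta')$ lies between $(\lambda'/\lambda)^{k-1}/(2\lambda')$ and $C^k$.
\end{cor}

\section{In infinite rank an embedding cannot lower $d$}\label{s:rigid}

\begin{thm}\label{rigid}
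Suppose that $\rho(S)\ge\omega$, $p=p'$ and $d'<d$. Then $T_S(d,\theta)$ does not embed into $T_{S'}(d',\theta')$.
\end{thm}

The idea is as follows. An embedding forces the $d$-adic and $d'$-adic grids to be superimposed by an almost affine map over many scales. Since $d'<d$, we can then arrange three vectors so that their norms add as in $\ell_p$ in the range, but lose a fixed factor in the domain. Iterating this gives a contradiction. We begin with the loss.

\begin{lem}\label{three}
Let $\nu_1,\nu_2,\nu_3>0$ have sum $1$, with $\nu_1>d\nu_2$. There is $\eta\in(0,1)$, depending only on $\nu,d,p$, with the following property. Let $x_1<x_2<x_3$ in $T_S(d,\theta)$ satisfy $\|x_i\|_\circ\le\nu_i^{1/p}$. Suppose that $\sigma(v,w)\le h(u)$ whenever $u\in\supp x_1$, $v\in\supp x_i$ and $w\in\supp x_{i+1}$, for $i=1,2$. Then $\|x_1+x_2+x_3\|_\circ\le1-\eta$.
\end{lem}

\begin{proof}
Consider a placement in an interval $J$. Let $J_i$ be the convex hull of the $Q_w$ with $w\in\supp x_i$, and put $m_i=|J_i|/|J|$. The quantity to be estimated is at most $\sum_im_i^{1/q}\nu_i^{1/p}$.

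Suppose that all three hulls are non-empty, say $J_i=[a_i,b_i)$, and put $g=a_3-b_1$. We claim that $|J_1|\le dg$. Assume otherwise, and let $\delta\in(g,dg]$ be a power of $d$. The interval $[b_1,a_3]$ contains at most one multiple of $\delta$. So, for $i=1$ or $i=2$, the gap $[b_i,a_{i+1}]$ lies in the interior of a $d$-adic interval $Q$ of length $\delta$. Then $A_Q$ contains a leaf of $\supp x_i$ and a leaf of $\supp x_{i+1}$. Also $\min Q>b_1-dg>a_1$, so the first interval in $J_1$ lies to the left of $Q$. This contradicts (F) and \eqref{split}.

Thus $(m_1,m_2,m_3)$ belongs to the compact set of non-negative triples, with sum at most $1$, for which $m_1m_2m_3=0$ or $m_1\le d(1-m_1-m_3)$. This set does not contain $\nu$. By the equality case of H\"older's inequality, the maximum of $\sum_im_i^{1/q}\nu_i^{1/p}$ on it is less than $1$.
\end{proof}

Call a $d$-adic subinterval of $[0,1)$ of length $d^{-n}$ a \emph{cell of generation} $n$.

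\begin{lem}\label{affine}
Suppose that $\rho(S)\ge\omega$, $p=p'$, and $T_S(d,\theta)$ embeds into $T_{S'}(d',\theta')$. There are constants $b,M>0$ such that the following holds for every $n\ge1$. There are leaves $w_P\in L$ and vectors $\xi_P\in c_{00}(L')$, indexed by and increasing with the cells $P$ of generation $n$, and a map $\phi_n(t)=\beta_n+\gamma_nt$ with $0\le\beta_n<1$ and $1/d'<\gamma_n\le1$, such that:
\begin{enumerate}
\item[(a)] If $P_1$ and $P_2$ lie in different children of a cell which contains $P_0$, then $\sigma(w_{P_1},w_{P_2})\le h(w_{P_0})$.
\item[(b)] $\|\xi_P\|\ge b$, and $\|\sum_Pa_P\xi_P\|\le M\|\sum_Pa_Pe_{w_P}\|$ for all scalars $a_P$.
\item[(c)] The leaves $u\in\bigcup_P\supp\xi_P$ can be assigned disjoint increasing $d'$-adic intervals $Q_u$, so that \textup{(F)} holds for all $d'$-adic intervals of length at most $1$, and $Q_u$ lies within distance $d^{-n}$ of $\phi_n(P)$ when $u\in\supp\xi_P$.
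\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be an embedding with $\|x\|\le\|Ux\|$, put $M=\|U\|+1$, and let $D$ be a large integer.

\emph{Step 1: a vector with full $\ell_p$-norm.}
Given $s$ with $\rho(s)>D$, and given $c\ge h(s)$, we choose leaves in $\N(s,c)$ indexed by the cells of generation $D$, by recursion on $D$. If $D=0$, choose one leaf. Otherwise choose $d$ children $s_1,\dots,s_d$ of $s$, in columns beyond $c$, with rank greater than $D-1$. For $i=1,\dots,d$ in turn, carry out the construction for $D-1$ in $\N(s_i,c_i)$, where $c_i$ exceeds the columns of $s_1,\dots,s_d$ and of all leaves already chosen. Index these leaves by the cells in the $i$-th child of $[0,1)$.

Starting from $s=\emptyset$, we obtain $d^D$ leaves, which we identify with their cells. They satisfy (a), and $\|\sum_we_w\|\ge(d\theta)^D=d^{D/p}$ by \eqref{lower}. They are chosen one at a time, each as far out as we please, and $(Ue_w)$ is weakly null. So we can arrange that $\sum_w\|Ue_w-y_w\|\le1/2$ for some successive, finitely supported vectors $y_w$. Then
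\[
\Big\|\sum_wy_w\Big\|\ge\tfrac12d^{D/p},\qquad\Big\|\sum_wa_wy_w\Big\|\le M\Big\|\sum_wa_we_w\Big\|.
\]
Let $(Q_u)_{u\in B}$ be the $d'$-adic placement given by Lemma \ref{place}(b) for $\sum_wy_w$, and put $\xi_w=By_w$. Partition $[0,1)$ into successive, possibly empty, intervals $J_w$ such that $Q_u\subset J_w$ for $u\in\supp\xi_w$. Then $\sum_w|J_w|^{1/q}\|\xi_w\|_\circ\ge\frac12d^{D/p}$, where $\|\cdot\|_\circ$ refers to $T_{S'}(d',\theta')$.

\emph{Step 2: the choice of a scale.}
For a cell $P$ of generation at most $D$, put
\[
J_P=\bigcup_{w\subset P}J_w,\qquad W(P)=|J_P|^{1/q}|P|^{1/p},\qquad V(P)=\sum_{w\subset P}W(w)\|\xi_w\|_\circ.
\]
When $P$ is partitioned into cells $P'$, we have $V(P)=\sum V(P')$, and $W(P)\ge\sum W(P')$ by H\"older's inequality. Let $r_j$ be the least number such that $V(P)\le r_jW(P)$ for all cells of generation $j$. Then
\[
\tfrac12\le r_0\le r_1\le\dots\le r_D\le2M/\theta'.
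\]
Given $\epsilon>0$, if $D$ is large enough there is therefore $j\le D-n$ with $r_{j+n}\le(1+\epsilon)r_j$. Fix a cell $P$ of generation $j$ with $V(P)=r_jW(P)>0$. For its $d^n$ subcells $P'$ of generation $j+n$, write $V(P')=t_{P'}r_{j+n}W(P')$ with $0\le t_{P'}\le1$, and put $\mu_{P'}=|J_{P'}|/|J_P|$. Then $\sum\mu_{P'}=1$ and
\[
\sum_{P'}t_{P'}\,\mu_{P'}^{1/q}\,d^{-n/p}=\frac{r_j}{r_{j+n}}\ge\frac1{1+\epsilon}.
\]
The left side is at most $1$, with equality only when every $t_{P'}=1$ and every $\mu_{P'}=d^{-n}$. By compactness, if $\epsilon$ is small enough in terms of $n$, then
\[
t_{P'}\ge\tfrac12\qquad\text{and}\qquad|\mu_{P'}-d^{-n}|\le d^{-2n}\qquad\text{for all }P'.
\]

The first inequality gives $V(P')\ge W(P')/4>0$. So each $P'$ contains a leaf $w$ with $\|\xi_w\|_\circ\ge1/4$, and hence $\|\xi_w\|\ge b:=\theta'/8$. Keep one such leaf in each $P'$, and rescale $P$ to $[0,1)$. Then (a) and (b) hold.

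Let $\phi$ be the increasing affine map of $[0,1)$ onto $J_P$. By the second inequality, the endpoints of $J_{P'}$ differ from those of $\phi(P')$ by at most $d^{-n}|J_P|$. Choose integers $i,l$ so that the map $t\mapsto(d')^it-l$ takes $J_P$ to an interval with left endpoint in $[0,1)$ and length in $(1/d',1]$. This map matches the $d'$-adic intervals of length at most $(d')^{-i}$ with those of length at most $1$. Applying it to $\phi$ and to the $Q_u$ gives $\phi_n$ and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that there is an embedding, and apply Lemma \ref{affine}. From now on $n$ runs through a subsequence along which $\phi_n$ converges to a map $\phi(t)=\beta_\infty+\gamma t$, with $0<\gamma\le1$. For each $n$, let $\Xi$ be the linear map sending $e_{w_P}$ to $\xi_P$. Put
\[
\nu_1=1-\frac1{d'},\qquad\nu_2=(d')^{-d-1},\qquad\nu_3=\frac1{d'}-\nu_2.
\]
Then $\nu_1\ge1/2>d\nu_2$. Let $\eta$ be given by Lemma \ref{three}.

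\smallskip
\noindent\emph{Claim.} For every $j\ge0$ and every cell $Z$, and for all sufficiently large $n$, there is a vector $x$ supported on $\{w_P:P\subset Z\}$ with
\[
\|x\|_\circ\le(1-\eta)^j\qquad\text{and}\qquad\|\Xi x\|\ge b.
\]

By Lemma \ref{affine}(b), the Claim gives $b\le M(1-\eta)^j$ for all $j$, which is absurd. For $j=0$ the Claim holds with $x=e_{w_P}$. Assume that it holds for $j$, and let $Z=[a,a+d^2\delta)$ be a cell.

\emph{The arrangement.} Put $t_1=a+(d-1)\delta$ and $t_2=a+d\delta$. Let $\delta'\in(\gamma\delta,d'\gamma\delta]$ be a power of $d'$; note that $\delta'\le1$. The points $\phi(t_1)$ and $\phi(t_2)$ are not both multiples of $\delta'$. So for some $t\in\{t_1,t_2\}$, the point $\phi(t)$ is interior to a $d'$-adic interval $R$ of length $\delta'$. Since $d'\le d-1$,
\[
\min R>\phi(t_1)-(d-1)\gamma\delta=\phi(a).
\]
Hence there are cells $Z_1<Z_2<Z_3$ in $Z$ such that $\phi(Z_1)$ lies to the left of $R$, both $\phi(Z_2)$ and $\phi(Z_3)$ lie in $R$, and $Z_2$ and $Z_3$ lie on opposite sides of $t$. Every cell having $t$ in its interior contains $[a,t)$. So the smallest cell containing $Z_2\cup Z_3$ contains $Z_1$, and of course so does the smallest cell containing $Z_1\cup Z_2$.

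Choose disjoint $d'$-adic intervals as follows: $d'-1$ of them in $\phi(Z_1)$, one in $\phi(Z_2)$, and $d(d'-1)$ in $\phi(Z_3)$. For each chosen interval $I$, take a cell whose closure is mapped by $\phi$ into the interior of $I$. Let $x_I$ be the vector which the induction hypothesis gives for that cell. By Lemma \ref{affine}(c), for large $n$ we have $Q_u\subset I$ for all $u\in\supp\Xi x_I$. Therefore each $\Xi x_I$ is free over the earlier ones, and any combination of those with $I\subset R$ is free over those with $I\subset\phi(Z_1)$.

Give the intervals weights $m_I$. Those in $\phi(Z_1)$ have weight $1/d'$, and the one in $\phi(Z_2)$ has weight $(d')^{-d-1}$. Divide those in $\phi(Z_3)$ into $d$ consecutive groups of $d'-1$ intervals, and give the members of these groups the weights $(d')^{-d-1},(d')^{-d},\dots,(d')^{-2}$, from left to right. The weights in $\phi(Z_i)$ add up to $\nu_i$. Put
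\[
x_i=\sum_{I\subset\phi(Z_i)}m_I^{1/p}x_I,\qquad x=x_1+x_2+x_3.
\]

\emph{The estimate in the domain.} By Lemma \ref{circ}, $\|x_i\|_\circ\le(1-\eta)^j\nu_i^{1/p}$. By Lemma \ref{affine}(a) and the choice of the $Z_i$, the supports satisfy the hypothesis of Lemma \ref{three}. Hence $\|x\|_\circ\le(1-\eta)^{j+1}$.

\emph{The estimate in the range.} Recall that $d'\theta'=(d')^{1/p}$. So, by \eqref{lower}, if $d'$ vectors have norm at least $bm^{1/p}$ and each is free over its predecessor, then their sum has norm at least $b(d'm)^{1/p}$. Apply this to $\Xi x_2$ and the vectors $m_I^{1/p}\Xi x_I$ of the first group, then to their sum and the vectors of the second group, and so on. After $d$ steps we have $\|\Xi(x_2+x_3)\|\ge b(1/d')^{1/p}$. One more application, to the $d'-1$ terms of $\Xi x_1$ followed by $\Xi(x_2+x_3)$, gives $\|\Xi x\|\ge b$. This proves the Claim.
\end{proof}

We can now assemble the classification.

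\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). Assume (1). By Theorem \ref{sat}, $\ell_p$ contains a copy of $\ell_{p'}$, so $p=p'$. Theorem \ref{rank} gives $\alpha\le\beta$. If $\alpha$ is infinite, it also gives $\lambda'\le\lambda$, that is, $d'\le d$, and then $d'=d$ by Theorem \ref{rigid}. So (3) holds.

Assume (3). If $d=d'$, then $\theta=\theta'$, and (2) is Theorem \ref{embed}. If $\alpha=k$ is finite, pass from $T_S(d,\theta)$ to $T_k(d,\theta)$ by Theorem \ref{embed}, then to $T_k(d',\theta')$ by Theorem \ref{bellenot}, and then to $T_{S'}(d',\theta')$ by Theorem \ref{embed} again.

If the two spaces are isomorphic, then (3) holds in both directions, so $\alpha=\beta$. Conversely, if (3) holds and $\alpha=\beta$, then (2) provides injections $\iota:L\to L'$ and $\iota':L'\to L$ which induce isomorphic embeddings. The Cantor--Bernstein construction gives a bijection of $L$ onto $L'$ which agrees with $\iota$ on some set and with $(\iota')^{-1}$ on its complement. By unconditionality, this bijection induces an isomorphism. (This is the well-known Cantor--Bernstein principle for unconditional bases; see \cite{W}.)

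The last assertion is contained in Theorem \ref{bellenot}.
\end{proof}

\section{Further Directions}\label{s:further}

By Theorem \ref{main}, $T(\mathcal A^j_d,\theta)$ is isomorphic to a complemented subspace of $\TA$ for $j<k$. Our arguments do not give isometries, and we have not settled the isometric form of this problem, which is also posed in \cite{ADGM}.

\begin{question}
For $j<k$, is $T(\mathcal A^j_d,\theta)$ isometric to a subspace of $\TA$?
\end{question}

Corollary \ref{BM} gives the order of growth of the distances, but not the rate.

\begin{question}
For $p=p'$ and $d\ne d'$, what is the exponential rate of growth, in $k$, of the distance between $T_k(d,\theta)$ and $T_k(d',\theta')$? Does the distance between $T_k(d,\theta)$ and $\TA$ stay bounded?
\end{question}

Finally, every norm in this paper allows at most $d$ sets in an admissible sequence. It is proposed in \cite{ADGM} to replace this bound by a barrier of infinite rank on $\mathcal E_k$.

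\begin{question}
Is there an analogue of Theorem \ref{main} for those spaces?
\end{question}

\end{document}
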